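\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\dl}{\mathrm{d}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lf}{\mathfrak{L}}
\newcommand{\iif}{\mathfrak{I}}
\newcommand{\nf}{\mathfrak{N}}
\newcommand{\af}{\mathfrak{A}}

\begin{document}

\title[Vanishing theorems for Leibniz algebras]{On the vanishing theorems of Dixmier and Barnes for Leibniz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17A32; Secondary 17B56}

\keywords{Leibniz cohomology, composition factor, Cartan identity, nilpotent Leibniz algebra, supersolvable Leibniz algebra, solvable Leibniz algebra}

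\begin{abstract}
Feldvoss and Wagemann \cite{FW2} extended the vanishing theorems of Dixmier and Barnes to nilpotent and (super)solvable Leibniz algebras. We give a short, self-contained proof of their theorems. In positive degrees the cohomology is a trivial subquotient of the module of cochains, and under their hypotheses this module has no trivial composition factor. The proof does not need a nilpotent algebra to be finite dimensional, nor the ground field of a supersolvable algebra to be algebraically closed. We also show by an example that the non-vanishing theorem stated in the same paper fails in degree one, and we prove it for Lie algebras with symmetric coefficients.
\end{abstract}


\maketitle


\section*{Introduction}


Dixmier \cite[Th\'eor\`eme 1]{D} showed that a finite-dimensional nilpotent Lie algebra has no cohomology with values in a finite-dimensional module without trivial composition factors. Barnes \cite[Theorems 2 and 3]{B} found counterparts for solvable and supersolvable Lie algebras, and Farnsteiner \cite{F1,F2} treated these results uniformly by means of Hochschild cohomology. After partial results in \cite[Propositions 2.7 and 2.8]{FW1}, Feldvoss and Wagemann proved all three vanishing theorems for Leibniz algebras \cite[Theorems 4.2, 4.9, and 4.10]{FW2}. This is the main result of their paper, and our purpose is to give a simpler proof of it.

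The proof in \cite{FW2}, which is the only earlier one that we know, has several stages. One shows that Fitting null components are subbimodules, uses a lemma of Farnsteiner to obtain invertible operators on cochains, and reduces the coefficients inductively to a Fitting null component. Engel's theorem then settles the case of symmetric bimodules. For nilpotent and supersolvable algebras, anti-symmetric bimodules are reduced to symmetric ones by a degree shift and further inductions, and the two cases are joined by the long exact cohomology sequence.

All of these stages can be replaced by the Jordan-H\"older theorem, applied to the cochains themselves. Let $\lf$ be a Leibniz algebra and $M$ a bimodule, both of finite dimension, and let $n\ge 1$. By the Cartan identity, $\HL^n(\lf,M)$ is a trivial subquotient of the left module $\Hom_\F(\lf^{\otimes n},M)$. If $\lf$ is nilpotent, every composition factor of this module is a composition factor of $M$. If $\lf$ is supersolvable, the same holds up to a twist by a one-dimensional module. So $\HL^n(\lf,M)$ is zero unless $M$ has a trivial, respectively one-dimensional, composition factor. This gives Theorems \ref{dixmier} and \ref{barnes}, for all bimodules at once. For the solvable case (Theorem \ref{solv}) we restrict the action on cochains to an abelian ideal.

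The ingredients are known. The Cartan identity for Leibniz algebras is due to Loday and Pirashvili \cite{LP1}, and it is also the starting point of \cite{FW2}. The principle that only cochains of weight zero contribute to Lie algebra cohomology is classical (see \cite[Chapter 1, \S5]{Fu}), and our argument is a version of it for composition factors. Moreover, Feldvoss and Wagemann already filter $\lf^*\otimes M$ by a composition series of $\lf$ in their anti-symmetric step. Our observation is that filtering all of $\Hom_\F(\lf^{\otimes n},M)$ in this way makes the other steps unnecessary.

Section 1 fixes the terminology, Section 2 contains the argument just described, and Section 3 deduces the three theorems. Apart from the definition of Leibniz cohomology and elementary module theory, no result from the literature is used. Section 4 is independent of this proof and concerns the non-vanishing theorem \cite[Theorem 4.4]{FW2}. That theorem is false as stated (Example A), and we recover only a part of it (Proposition \ref{nonvan}).

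Throughout, $\F$ is an arbitrary field, and all vector spaces and tensor products are taken over $\F$. We keep the notation of \cite{FW2}, whose results are numbered as in the arXiv version of April 2023.


\section{Preliminaries}


A {\em left Leibniz algebra\/} is a vector space $\lf$ with a bilinear product satisfying $(xy)z=x(yz)-y(xz)$. It is {\em nilpotent\/} if the chain $\lf\supseteq\lf\lf\supseteq\lf(\lf\lf)\supseteq\cdots$ reaches zero, and {\em supersolvable\/} if there is a finite chain of ideals from $0$ to $\lf$ with one-dimensional factors. It is {\em solvable\/} if the derived series $\lf\supseteq\lf\lf\supseteq(\lf\lf)(\lf\lf)\supseteq\cdots$ reaches zero. By the defining identity, the square of an ideal is an ideal, so the derived series consists of ideals.

A {\em left $\lf$-module\/} is a vector space $V$ with a bilinear action such that $(xy)\cdot v=x\cdot(y\cdot v)-y\cdot(x\cdot v)$. An example is $\lf$ under left multiplication. As for Lie algebras, the formulas
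$$x\cdot(v\otimes w):=(x\cdot v)\otimes w+v\otimes(x\cdot w)\,,\qquad(x\cdot f)(v):=x\cdot f(v)-f(x\cdot v)$$
make $V\otimes W$ and $\Hom_\F(V,W)$ into left modules. A {\em series\/} of $V$ is a finite chain of submodules from $0$ to $V$. Since $\otimes$ and $\Hom_\F$ are exact in each variable, series of $V$ and $W$ with factors $T_i$ and $S_j$ give series of $V\otimes W$ and $\Hom_\F(V,W)$ with factors $T_i\otimes S_j$ and $\Hom_\F(T_i,S_j)$, respectively.

An {\em $\lf$-bimodule\/} is a left module $M$ with a bilinear right action such that
\begin{align}
(x\cdot m)\cdot y&=x\cdot(m\cdot y)-m\cdot(xy)\,,\label{LML}\\
(m\cdot x)\cdot y&=m\cdot(xy)-x\cdot(m\cdot y)\,.\label{MLL}
\end{align}
A module or bimodule is {\em trivial\/} if all its actions are zero. We call $M$ {\em right faithful\/} if $M\cdot x=0$ implies $x=0$. For a subalgebra $\nf$ of $\lf$ put
$$M^\nf:=\{m\in M\mid m\cdot\nf=0\}\,,$$
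and let $M_0$ be the span of all elements $x\cdot m+m\cdot x$ with $x\in\lf$ and $m\in M$. The bimodule is {\em symmetric\/} if $M_0=0$. We always have
\begin{equation}\label{zero}
\lf\cdot M^\lf\subseteq M_0\subseteq M^\lf\,.
\end{equation}
The first inclusion holds because $x\cdot m=x\cdot m+m\cdot x$ for $m\in M^\lf$, and the second follows by adding (\ref{LML}) and (\ref{MLL}). In particular, $M_0$ and $M^\lf$ are left submodules.

The following lemma lets us disregard the right action when we speak of composition factors. It is a form of the known description of irreducible bimodules (see \cite[p.~415]{LP2}).

\begin{lem}\label{factors}
Every finite-dimensional $\lf$-bimodule $M$ has a composition series that is also a composition series of the left module $M$. A factor of this series that is trivial as a left module is trivial as a bimodule.
\end{lem}

\begin{proof}
Refine $0\subseteq M_0\subseteq M$ to a composition series of the left module. The right action is zero on $M_0$, and it is the negative of the left action on $M/M_0$. Hence every term is a subbimodule, and both claims follow.
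\end{proof}


\section{Composition factors of Leibniz cochains}


Let $M$ be an $\lf$-bimodule. The {\em Leibniz cohomology\/} $\HL^n(\lf,M):=\Ker(\dl^n)/\im(\dl^{n-1})$ is the cohomology of the complex $\CL^n(\lf,M):=\Hom_\F(\lf^{\otimes n},M)$, $n\ge 0$, with
\begin{align*}
(\dl^nf)(x_1,\dots,x_{n+1}):={}&\sum_{i=1}^n(-1)^{i+1}x_i\cdot f(x_1,\dots,\hat{x}_i,\dots,x_{n+1})\\
&+(-1)^{n+1}f(x_1,\dots,x_n)\cdot x_{n+1}\\
&+\sum_{1\le i<j\le n+1}(-1)^if(x_1,\dots,\hat{x}_i,\dots,x_ix_j,\dots,x_{n+1})\,,
\end{align*}
where $x_ix_j$ takes the place of $x_j$ (see \cite[Section 1.8]{LP1} and \cite[Section 3]{FW2}). Thus $\HL^0(\lf,M)=M^\lf$. The formulas of Section 1 make $\CL^n(\lf,M)$ a left $\lf$-module:
$$(a\cdot f)(x_1,\dots,x_n)=a\cdot f(x_1,\dots,x_n)-\sum_{j=1}^nf(x_1,\dots,ax_j,\dots,x_n)\,.$$

\begin{lem}\label{cartan}
For $n\ge 1$ the space $\HL^n(\lf,M)$ is a trivial subquotient of the left module $\CL^n(\lf,M)$. Likewise, $M^\lf/M_0$ is a trivial subquotient of $\CL^0(\lf,M)=M$.
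\end{lem}

\begin{proof}
For $a\in\lf$ and $f\in\CL^n(\lf,M)$ put $f_a:=f(a,-,\dots,-)$. In the formula for $(\dl^nf)(a,x_1,\dots,x_n)$, the terms with $i=1$ add up to $(a\cdot f)(x_1,\dots,x_n)$. In all other terms $a$ remains the first argument of $f$, and these are the terms of $(\dl^{n-1}f_a)(x_1,\dots,x_n)$ with opposite signs. This proves the Cartan identity
$$(\dl^nf)_a=a\cdot f-\dl^{n-1}f_a\,.$$
Hence $\lf\cdot\Ker(\dl^n)\subseteq\im(\dl^{n-1})\subseteq\Ker(\dl^n)$, which is the first claim. The second claim is (\ref{zero}).
\end{proof}

All three vanishing theorems follow from the next result. For the first two of them we only need the case $\nf=\lf$.

\begin{pro}\label{key}
Let $\nf$ be a subalgebra of a left Leibniz algebra $\lf$, and let $M$ be a finite-dimensional $\lf$-bimodule. Regard $\lf$ and $M$ as left $\nf$-modules, and assume one of the following:
\begin{enumerate}
\item[{\rm (a)}] $\lf$ has a series with trivial factors, and $M$ has no trivial composition factor.
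\item[{\rm (b)}] $\lf$ has a series with one-dimensional factors, and $M$ has no one-dimensional composition factor.
\end{enumerate}
Then $\HL^0(\lf,M)=M_0$, and $\HL^n(\lf,M)=0$ for all $n\ge 1$.
\end{pro}

\begin{proof}
For every $n\ge 0$ the left $\nf$-module $\CL^n(\lf,M)$ has a series with factors $\Hom_\F(T,S)$, where $T$ is a tensor product of $n$ factors of the series of $\lf$ and $S$ is a composition factor of $M$. In case (a), $T$ is trivial, so $\Hom_\F(T,S)\cong T^*\otimes S$ is a direct sum of copies of $S$. In case (b), $T$ is one-dimensional, so $\Hom_\F(T,S)$ is $S$ with each operator shifted by a scalar, and hence it is irreducible of dimension greater than one. In neither case does $\Hom_\F(T,S)$ have a non-zero trivial subquotient.

On a trivial subquotient of $\CL^n(\lf,M)$ our series induces a series whose factors are trivial subquotients of the modules $\Hom_\F(T,S)$. Every such subquotient is therefore zero, and Lemma \ref{cartan} completes the proof.
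\end{proof}


\section{Cohomology of solvable Leibniz algebras}


We begin with the analogue of Dixmier's theorem. It is \cite[Theorem 4.2]{FW2} without the assumption that $\lf$ is finite dimensional.

\begin{thm}\label{dixmier}
Let $M$ be a finite-dimensional bimodule over a nilpotent left Leibniz algebra $\lf$. If $M$ has no trivial composition factor, then $\HL^0(\lf,M)=M_0$, and $\HL^n(\lf,M)=0$ for all $n\ge 1$. In particular, if $M$ is also symmetric, then the cohomology is zero in all degrees.
\end{thm}

\begin{proof}
The series $\lf\supseteq\lf\lf\supseteq\lf(\lf\lf)\supseteq\cdots\supseteq 0$ of the left module $\lf$ has trivial factors. By Lemma \ref{factors}, Proposition \ref{key}\,(a) applies with $\nf=\lf$.
\end{proof}

The analogue of Barnes' theorem for supersolvable algebras is proved in \cite[Theorem 4.9]{FW2} over algebraically closed fields. It holds over every field.

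\begin{thm}\label{barnes}
Let $M$ be a finite-dimensional bimodule over a supersolvable left Leibniz algebra $\lf$. If $M$ has no one-dimensional composition factor, then $\HL^0(\lf,M)=M_0$, and $\HL^n(\lf,M)=0$ for all $n\ge 1$. In particular, if $M$ is also symmetric, then the cohomology is zero in all degrees.
\end{thm}

\begin{proof}
Ideals are left submodules, so the left module $\lf$ has a series with one-dimensional factors. By Lemma \ref{factors}, Proposition \ref{key}\,(b) applies with $\nf=\lf$.
\end{proof}

For solvable algebras we have to pass from invariants to composition factors. Theorem \ref{dixmier} in degree one does this, and so we obtain \cite[Corollary 3.5]{FW2} without the Fitting decomposition or Engel's theorem.

\begin{cor}\label{van}
Let $\nf$ be a nilpotent subalgebra of a left Leibniz algebra $\lf$ with $\nf\lf\subseteq\nf$, and let $M$ be a finite-dimensional $\lf$-bimodule with $M^\nf=0$. Then $\HL^n(\lf,M)=0$ for all $n\ge 0$.
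\end{cor}

\begin{proof}
By (\ref{zero}) we have $M_0\subseteq M^\nf=0$, so $M$ is symmetric. The series $\lf\supseteq\nf\supseteq\nf\nf\supseteq\nf(\nf\nf)\supseteq\cdots\supseteq 0$ of left $\nf$-modules has trivial factors. By Proposition \ref{key}\,(a), it suffices to show that a composition series of the left $\nf$-module $M$ has no trivial factor.

Otherwise, let $(U\oplus\F m)/U$ be the lowest trivial factor. Then $U$ is a symmetric $\nf$-bimodule without trivial composition factors, and $a\mapsto m\cdot a$ is a $1$-cocycle of $\nf$ with values in $U$. By Theorem \ref{dixmier} there is $u\in U$ with $m\cdot a=u\cdot a$ for all $a\in\nf$. Thus $0\ne m-u\in M^\nf$, a contradiction.
\end{proof}

The last of the three theorems is \cite[Theorem 4.10]{FW2}. The condition $\lf\ne 0$ is implicit there, and it is needed because $\HL^0(0,\F)=\F$.

\begin{thm}\label{solv}
Let $M$ be a finite-dimensional bimodule over a solvable left Leibniz algebra $\lf\ne 0$. If $M$ is irreducible and right faithful, then $\HL^n(\lf,M)=0$ for all $n\ge 0$.
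\end{thm}

\begin{proof}
The last non-zero term $\af$ of the derived series is an ideal with $\af\af=0$. Taking $y\in\af$ in (\ref{LML}) and (\ref{MLL}) shows that $M^\af$ is a subbimodule. It is proper because $M$ is right faithful, and hence it is zero. Now apply Corollary \ref{van} with $\nf=\af$.
\end{proof}

\noindent {\bf Remark 1.} The two other vanishing theorems in Section 4 of \cite{FW2}, Theorems 4.1 and 4.8, are the cases $\nf=\lf$ (for nilpotent $\lf$) and $\nf=\lf\lf$ (for supersolvable $\lf$) of Corollary \ref{van}. In the latter case $\lf\lf$ is nilpotent because it annihilates every one-dimensional left $\lf$-module.


\section{Non-vanishing of Leibniz cohomology}


According to \cite[Theorem 4.4]{FW2}, if $\lf\ne 0$ is nilpotent, $\lf$ and $M$ are finite dimensional, and $M^\lf\ne M_0$, then $\HL^n(\lf,M)\ne 0$ for all $n\ge 0$. The next example shows that this fails for $n=1$ over every field. Abdurasulov and Adashev \cite{AA} study a complex nilpotent Leibniz algebra whose first adjoint cohomology is zero, but its adjoint bimodule satisfies $M^\lf=M_0$, so it is not a counterexample.
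\vspace{.3cm}

\noindent {\bf Example A.} Let $\lf:=\F x\oplus\F y$ be the two-dimensional abelian Lie algebra. Put $P:=\F[X,Y]/(X,Y)^4$, and let $A\subseteq P$ be the space of cubic forms $p=p_0X^3+p_1X^2Y+p_2XY^2+p_3Y^3$. Let $W$ be the kernel of
$$\pi:A\times A\to\F^2\,,\qquad(p,q)\mapsto(p_2-q_0,\,p_3-q_1)\,.$$
For a quadratic form $h=h_0X^2+h_1XY+h_2Y^2$ we have
\begin{equation}\label{quad}
\pi(Xh,Yh)=(h_2,-h_0)\,.
\end{equation}
We let $\lf$ act on the $16$-dimensional space $M:=P\oplus W$ as follows, where $u\in P$ and $w=(p,q)\in W$:
$$x\cdot u=-u\cdot x=Xu\,,\qquad y\cdot u=-u\cdot y=Yu\,,$$
$$x\cdot w=y\cdot w=0\,,\qquad w\cdot x=p\in P\,,\qquad w\cdot y=q\in P\,.$$
Then $P$ is a symmetric bimodule. On $W$ every term in the bimodule identities is zero, since $\lf$ annihilates $A$ from both sides. So $M$ is a bimodule, and $M_0\subseteq A$. By (\ref{quad}) the pair $(X^2Y,XY^2)$ lies in $W$, and the element $XY+(X^2Y,XY^2)$ of $M$ lies in $M^\lf$. Hence $M^\lf\ne M_0$.

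Now let $f$ be a $1$-cocycle, and write $f(x)=u+(p,q)$ and $f(y)=v+(p',q')$ with $u,v\in P$. The four equations $a\cdot f(b)+f(a)\cdot b=0$ for $a,b\in\{x,y\}$ read
$$p=0\,,\qquad q'=0\,,\qquad q=Yu-Xv=-p'\,.$$
So $(0,q)$ and $(q,0)$ both lie in $W$. The first gives $q_0=q_1=0$, and the second gives $q_2=q_3=0$. Hence $f(x)=u$, $f(y)=v$, and $Yu=Xv$ in $P$. Comparing the terms of degree at most three, we find $g\in P$ such that $(u-Xg,v-Yg)\in A\times A$. By (\ref{quad}) this pair equals $(Xh,Yh)+w$ for some quadratic form $h$ and some $w\in W$. Therefore $f=\dl^0(g+h-w)$, and we conclude that $\HL^1(\lf,M)=0$.
\vspace{.3cm}

\noindent {\bf Remark 2.} The proof of \cite[Theorem 4.4]{FW2} chooses an ideal $\iif$ of codimension one and regards $\HL^n(\iif,M)$ as a subspace of the $(n+1)$-st cohomology of the kernel of the restriction $\CL^\bullet(\lf,M)\to\CL^\bullet(\iif,M)$. For $n=0$ in Example A, the long exact sequence identifies the latter space with $M^\iif/M^\lf$, which is smaller than $\HL^0(\iif,M)=M^\iif$.
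\vspace{.3cm}

The statement is true for Lie algebras with symmetric coefficients, and somewhat more generally. We use the familiar device of twisting the coefficients by a one-parameter family of characters.

\begin{pro}\label{nonvan}
Let $\lf$ be a left Leibniz algebra containing an element $x\notin\lf\lf$ with $xx=0$, and let $M$ be a finite-dimensional symmetric $\lf$-bimodule with $M^\lf\ne 0$. Then $\HL^n(\lf,M)\ne 0$ for all $n\ge 0$.
\end{pro}

\begin{proof}
Since $xx=0$, a $k$-cochain $g$ with values in any symmetric bimodule satisfies
\begin{equation}\label{diag}
(\dl^kg)(x,\dots,x)=\begin{cases}x\cdot g(x,\dots,x)&\text{if $k$ is even,}\\0&\text{if $k$ is odd.}\end{cases}
\end{equation}
Choose $0\ne m\in M^\lf$ and a linear form $\chi$ on $\lf$ with $\chi(\lf\lf)=0$ and $\chi(x)=1$. Let $n$ be even. Then $f_0(x_1,\dots,x_n):=\chi(x_1)\cdots\chi(x_n)m$ is a cocycle, and by (\ref{diag}) it is not a coboundary. Thus $\HL^n(\lf,M)\ne 0$.

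Suppose that $\HL^{n+1}(\lf,M)=0$. Make $M[[t]]$ a symmetric bimodule with left action $(a,v)\mapsto a\cdot v+t\chi(a)v$. Its coboundary operator has the form $\dl+t\delta$ for an operator $\delta$ of degree one on $\CL^\bullet(\lf,M)$, and $(\dl+t\delta)^2=0$ gives $\dl\delta=-\delta\dl$ and $\delta^2=0$. We can successively choose $n$-cochains $f_1,f_2,\dots$ with $\dl f_{r+1}=-\delta f_r$, because at each step $\dl\delta f_r=-\delta\dl f_r=0$. Then $f:=\sum_{r\ge 0}t^rf_r$ is a cocycle with values in $M[[t]]$. The element $v:=f(x,\dots,x)$ has constant term $m$, and (\ref{diag}) gives $x\cdot v=-tv$. If $c$ is the characteristic polynomial of the left action of $x$ on $M$, it follows that $c(-t)v=0$. This is impossible, as $M[[t]]$ is a free $\F[[t]]$-module.
\end{proof}

\noindent {\bf Remark 3.} Proposition \ref{nonvan} applies to the trivial and the adjoint bimodule of every non-zero finite-dimensional nilpotent Lie algebra. It therefore proves \cite[Corollary 4.7]{FW2} and the Lie algebra case of \cite[Corollary 4.5]{FW2}. We do not decide whether \cite[Corollaries 4.5 and 4.6]{FW2} hold in general, or whether \cite[Theorem 4.4]{FW2} holds in degrees $n\ge 2$.


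\begin{thebibliography}{99}

\bibitem{AA}
K. Abdurasulov and J. Adashev:
An eight-dimensional nilpotent Leibniz algebra without outer derivations,
arXiv:2610.35015, 2026.

\bibitem{B}
D. W. Barnes:
On the cohomology of soluble Lie algebras,
{\em Math. Z.} {\bf 101} (1967), 343--349.

\bibitem{D}
J. Dixmier:
Cohomologie des alg\`ebres de Lie nilpotentes,
{\em Acta Sci. Math. (Szeged)} {\bf 16} (1955), 246--250.

\bibitem{F1}
R. Farnsteiner:
On the cohomology of associative algebras and Lie algebras,
{\em Proc. Amer. Math. Soc.} {\bf 99} (1987), 415--420.

\bibitem{F2}
R. Farnsteiner:
On the vanishing of homology and cohomology groups of associative algebras,
{\em Trans. Amer. Math. Soc.} {\bf 306} (1988), 651--665.

\bibitem{FW1}
J. Feldvoss and F. Wagemann:
On Leibniz cohomology,
{\em J. Algebra} {\bf 569} (2021), 276--317.

\bibitem{FW2}
J. Feldvoss and F. Wagemann:
On the cohomology of solvable Leibniz algebras,
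arXiv:2304.03116, version of April 2023.

\bibitem{Fu}
D. B. Fuks:
{\em Cohomology of Infinite-Dimensional Lie Algebras},
Consultants Bureau, New York, 1986.

\bibitem{LP1}
J.-L. Loday and T. Pirashvili:
Universal enveloping algebras of Leibniz algebras and (co)homology,
{\em Math. Ann.} {\bf 296} (1993), 139--158.

\bibitem{LP2}
J.-L. Loday and T. Pirashvili:
Leibniz representations of Lie algebras,
{\em J. Algebra} {\bf 181} (1996), 414--425.

\end{thebibliography}

\end{document}
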